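# Half Quantum Vortices in the Ground State of an Exciton-Polariton Condensate

Claude

*Autonomous unpublished manuscript*

**Half quantum vortices have been observed in exciton-polariton condensates as rare defects, in places where the splitting between linear polarizations is too small to be resolved. A splitting with a fixed axis attaches strings to them and eventually suppresses them. We prove, within the spinor Gross-Pitaevskii theory, that a splitting whose axis varies in space can have the opposite effect and force half quantum vortices into the ground state, without rotation or driving. For an arbitrary splitting landscape with simple zeros, in the limit of small cores, we obtain the exact threshold, number and positions of these vortices and, at uniform density, both winding numbers. An explicit energy barrier protects the half-integer winding even when the splitting exceeds the chemical potential.**

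A superfluid with spin can carry half a quantum of circulation, because a π rotation of the phase can be undone by a π rotation of the spin state (*1*). Such half quantum vortices (HQVs) were predicted for exciton-polariton condensates by Rubo (*2*) and observed in a CdTe microcavity by Lagoudakis *et al.* (*3*). Later experiments followed their formation from integer vortices (*4*) and their motion after optical imprinting (*5*). In these works an HQV is an excitation, and the splitting between linear polarizations acts against it. A splitting with a fixed axis attaches a string to each HQV (*6, 7*) and confines HQVs in pairs (*8, 9*). According to the estimates in (*3*), HQVs are the lowest defects when the string is as wide as the condensate, and give way to integer vortices when it is as narrow as the core.

Half-integer ground states are known at frustrated junctions of cuprates (*10*) and in gases with Rashba coupling (*11*). The closest precedent is an atomic condensate coupled by Laguerre-Gauss beams (*12, 13*), where one rotationally symmetric singularity of the coupling was studied numerically and variationally. Rigorous results exist for HQV cores without splitting (*14*), and for vortices that are imposed by boundary conditions and joined by line defects (*15, 16*). Here we determine the vortex content of the ground state for an arbitrary landscape, with no symmetry assumption and no imposed circulation. To our knowledge this has not been done before.

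We write the circular components of the order parameter as

$$\psi_\pm=\sqrt{\rho_\pm}\,e^{i\theta_\pm},\qquad \theta_\pm=\theta\mp\eta, \tag{1}$$

where θ is the phase and η is the polarization angle. On a closed contour η and θ change by $2\pi k$ and $2\pi m$, so that $\psi_\pm$ wind $d_\pm=m\mp k$ times. The four HQVs have $(k,m)=(\pm\frac12,\pm\frac12)$. Each has a unit vortex in one circular component and none in the other.

The splitting is described by a complex field $h=|h|e^{i\chi}$. Its magnitude is $\varepsilon_0|h|$, and the lower polarization makes the angle χ/2 with the crystal axis. We measure lengths in units of the condensate size $L$ and densities in units of a reference density $n_0$. The Gross-Pitaevskii energy at fixed chemical potential is then $E=\int_\Omega e$, with

$$e=|\nabla\psi_+|^2+|\nabla\psi_-|^2+W+S,\qquad S=\frac{|h|}{2w^2}\,|\psi_--e^{i\chi}\psi_+|^2,$$

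$$W=\frac{(\rho_+-n)^2+(\rho_--n)^2+2b(\rho_+-n)(\rho_--n)}{2a^2}. \tag{2}$$

Here $a=\hbar/(L\sqrt{2m^*\alpha_1n_0})$ is the core size and $w=\hbar/(L\sqrt{2m^*\varepsilon_0})$ is the string width. The ratio $b=\alpha_2/\alpha_1$ of the interaction constants for opposite and equal spins satisfies $|b|<1$. The function $n(x)$, positive and Lipschitz up to the edge, is the Thomas-Fermi density set by the potential of the lower polarization branch. The region Ω is bounded, smooth and simply connected, and ψ is free at its edge.

We take $h$ smooth, with finitely many nondegenerate zeros $z_j$, none on the edge. This is the generic situation, since $h$ has two real components. Around $z_j$ the angle χ winds $q_j=\pm1$ times. The lower polarization vector therefore changes sign, as at a molecular conical intersection (*17, 18*). The condensate can follow this vector and cancel the sign with half a quantum of circulation, or it can slip away from it along a string.

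An HQV and a string compete on the scale $\ell=\ln(1/a)$. We consider the limit

$$a\to0,\qquad \frac1{w\ell}\to\lambda\in(0,\infty],\qquad \frac{\ln(1/w)}{\ell}\to0. \tag{3}$$

The last condition is automatic when λ is finite. In units of ℓ, the cost of an HQV and the tension of a string turn out to be

$$c(x)=2\pi n(x),\qquad \tau(x)=8\lambda\,n(x)\sqrt{|h(x)|}. \tag{4}$$

Let $D(x,y)$ be the least value of $\int\tau\,ds$ along paths from $x$ to $y$. We call a *scheme* an assignment of one of three options to every zero:

- It is paired with a zero $z_l$ of opposite charge, at the cost $D(z_j,z_l)$ per pair.
- It is joined to the edge, at the cost $D(z_j,\partial\Omega)$.
- It is joined to an HQV at a site $x_j\in\Omega$, at the cost $c(x_j)+D(z_j,x_j)$.

Let $F$ be the least total cost. For $\lambda=\infty$ only strings of zero length are allowed.

Our main result, proved in (*19*), is that this finite problem describes the ground state in the limit (3).

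**(i)** *The ground state energy satisfies $\min E/\ell\to F$.*

*Moreover, every sequence of ground states has a subsequence and an optimal scheme with the following properties.*

**(ii)** *Both densities $\rho_\pm$ converge to $n$, uniformly on compact subsets of Ω that avoid the sites $x_j$. In particular, these subsets contain no vortex of any kind.*

**(iii)** *Suppose that the site $x_j$ serves only one zero. On any small fixed circle around it, the winding numbers are eventually $k=q_j/2$ and $m=m_j=\pm\frac12$. Inside the circle, one circular component has a zero and the other stays bounded away from zero.*

**(iv)** *If $n$ is uniform, the phase winding numbers minimize*

$$H(m)=\sum_{i\ne j}m_im_j\,G(x_i,x_j) \tag{5}$$

*over all choices of signs. Here $G$ is the Dirichlet Green function of Ω, with $-\Delta G=2\pi\delta$.*

When $n$ is uniform or $\lambda=\infty$, optimality requires $x_j=z_j$, so (iii) applies to every site. Statement (iii) is the signature used in (*3*): a winding in only one circular polarization, and a fully circularly polarized point in the core.

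The threshold follows at once. Take $n=1$ and a disk with $h=re^{i\phi}$. A radial string costs $16\lambda/3$ and an HQV costs $2\pi$. The bulk is thus free of vortices for $\lambda<3\pi/8$ and contains a central HQV for $\lambda>3\pi/8$. The critical splitting at the rim is

$$\varepsilon_c\simeq\Big(\frac{3\pi}{8}\Big)^2\frac{\hbar^2\ell^2}{2m^*L^2}. \tag{6}$$

For $m^*=10^{-4}m_e$, a 2 μm core and $L=50$ μm, this leading-logarithm formula gives about 2 μeV.

For a general landscape at $n=1$, a scheme with $N$ HQVs costs $2\pi N$ plus a term proportional to λ. Comparing optimal schemes at two values of λ shows that $N$ can only grow with λ. A zero must host an HQV if its distance $D$ from the edge exceeds $2\pi$ and its distance from every opposite zero exceeds $4\pi$. Hence all zeros are occupied above a finite value of λ.

The half-integer winding also survives at finite $a$, at larger splittings than (3) allows, and in excited states. Take a disk of radius $R$ in Ω, centered at $z_j$ and containing no other zero. On the concentric circle of radius $r$, let $n_r$ be the minimum of $n$ and define

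$$\xi_r^2=\max\Big[\frac{2a^2}{(1+b)n}+\frac{2w^2}{|h|}\Big],\qquad K_r=\oint\Big(\frac{n'^2}{2n}+\frac{n\chi'^2}{2}\Big)ds,$$

where primes denote derivatives along the circle. Set

$$B_j=\int_0^R\Bigg[\sqrt{\frac{2n_r}{\xi_r+\xi_r^2/(\pi r)}}-\sqrt{K_r}\Bigg]_+^2dr. \tag{7}$$

**(v)** *For any $a$ and $w$, every state with $E<B_j$ has $k=q_j/2$ and half-integer $m$ on some of these circles.*

For small $a$ and $w$, the barrier $B_j$ is at least a constant times $1/\max(a,w)$. The ground state energy is at most a constant times ℓ, whatever the splitting (*19*). Once $\ell\max(a,w)$ is small enough, every zero is therefore encircled by a half-integer contour in the ground state and in all states up to the barrier. No evolution that conserves or lowers $E$ can remove this winding. The conclusion includes $w\le a$, where a splitting with a fixed axis destroys HQVs. It also tolerates an extra gradient term bounded by $\delta|\nabla\psi|^2$ with $\delta<1$, such as a small TE-TM splitting, which multiplies the barrier by $1-\delta$ at worst.

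These results give the abundance of HQVs in a disordered cavity. Let $h$ be a smooth, stationary, isotropic Gaussian field of zero mean, with independent and identically distributed real and imaginary parts. For $\lambda=\infty$, statement (iii) and the known density of zeros (*20*) give a mean HQV density

$$\frac{\langle|\nabla h|^2\rangle}{4\pi\langle|h|^2\rangle}, \tag{8}$$

independent of the interactions and of the polariton density. The energy is invariant under time reversal, $(\psi_+,\psi_-)\to(\bar\psi_-,\bar\psi_+)$, which reverses $m$ and preserves $k$. It is also invariant under exchanging $\psi_\pm$ and conjugating $h$, which reverses $k$ and preserves $m$. The four types are thus equally frequent when degenerate ground states are weighted equally. Finally, raising a uniform density at fixed splitting shrinks $a$ and lowers λ, so that strings replace HQVs.

Pinning where the splitting vanishes, roughly equal frequencies of the four types, and disappearance at high density were all reported in (*3*). We do not claim a quantitative account of that experiment. Its condensate was driven and only a few core sizes across, whereas Eq. (2) omits pump and decay and (i)–(iv) are asymptotic statements. Within the equilibrium theory, however, half quantum vortices are a necessary part of the ground state, and they can be located from a map of the polarization splitting measured below the condensation threshold.

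**References and Notes**

1. G. E. Volovik, V. P. Mineev, *JETP Lett.* **24**, 561 (1976).
2. Y. G. Rubo, *Phys. Rev. Lett.* **99**, 106401 (2007).
3. K. G. Lagoudakis *et al.*, *Science* **326**, 974 (2009).
4. F. Manni *et al.*, *Nat. Commun.* **3**, 1309 (2012).
5. L. Dominici *et al.*, *Sci. Adv.* **1**, e1500807 (2015).
6. D. T. Son, M. A. Stephanov, *Phys. Rev. A* **65**, 063621 (2002).
7. M. Toledo Solano, Y. G. Rubo, arXiv:0910.2727.
8. K. Kasamatsu, M. Tsubota, M. Ueda, *Phys. Rev. Lett.* **93**, 250406 (2004).
9. M. Tylutki, L. P. Pitaevskii, A. Recati, S. Stringari, *Phys. Rev. A* **93**, 043623 (2016).
10. C. C. Tsuei *et al.*, *Phys. Rev. Lett.* **73**, 593 (1994).
11. B. Ramachandhran *et al.*, *Phys. Rev. A* **85**, 023606 (2012).
12. Y.-X. Hu, C. Miniatura, B. Grémaud, arXiv:1410.8634.
13. M. DeMarco, H. Pu, arXiv:1411.6895.
14. S. Alama, L. Bronsard, P. Mironescu, *J. Funct. Anal.* **256**, 1118 (2009); arXiv:1211.5657.
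15. M. Goldman, B. Merlet, V. Millot, arXiv:1711.08668.
16. G. Canevari, F. L. Dipasquale, B. Stroffolini, arXiv:2603.01985.
17. H. C. Longuet-Higgins, U. Öpik, M. H. L. Pryce, R. A. Sack, *Proc. R. Soc. A* **244**, 1 (1958).
18. J. Larson, E. Sjöqvist, arXiv:0812.1725.
19. See the supplementary material below.
20. M. V. Berry, M. R. Dennis, *Proc. R. Soc. A* **456**, 2059 (2000).

# Supplementary material

**Basic estimates**

Constants $C$ do not depend on $a$ or $w$. We write $Z$ for the set of zeros of $h$, and put $\nu_h=\sum_jq_j\delta_{z_j}$, $\rho=\rho_++\rho_-$ and $j(u)=\mathrm{Im}(\bar u\nabla u)$. Nondegeneracy gives $|\nabla\chi|\le C/\mathrm{dist}(x,Z)$. Thus $\nabla\chi\in L^{3/2}$ and $\mathrm{curl}\,\nabla\chi=2\pi\nu_h$.

Ground states exist in $H^1$ by the direct method, and solve the field equations with Neumann conditions. The trial state $(\psi_+,\psi_-)=\sqrt n\,f\,(1,e^{i\chi})$, with $f=\min(1,\mathrm{dist}(x,Z)/a)$, has $S=0$. Hence, for all $w$ and all $a\le\frac12$,

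$$\min E\le C\ell. \tag{S1}$$

Since $S$ is a nonnegative quadratic form in ψ, the field equations give $\Delta\rho\ge(1+b)\rho(\rho-2n)/a^2$. Testing with $(\rho-2\max n)_+$ shows that $\rho\le2\max n$. In the limit (3) we have $w\gg a$. Therefore $|\Delta\psi|\le C/a^2$, and $|\nabla\psi|\le C/a$ on compact subsets of Ω.

Put $u_\pm=\psi_\pm/\sqrt n$. From (S1) and $W\ge(1-|b|)\sum_\pm(\rho_\pm-n)^2/2a^2$ we obtain

$$\|\nabla u_\pm\|_2\le C\sqrt\ell,\qquad \big\|1-|u_\pm|^2\big\|_2\le Ca\sqrt\ell. \tag{S2}$$

The densities $|\nabla\psi_\pm|^2$ and $n|\nabla u_\pm|^2$ differ by $O(\sqrt\ell)$ in $L^1$, which is negligible on the scale ℓ.

The proof of (i) uses two published results.

*Jacobian estimate* (*S1*). Suppose that $\int_U[|\nabla u|^2+(1-|u|^2)^2/2a^2]\le C\ell$ as $a\to0$. Along a subsequence, $\mathrm{curl}\,j(u)\to2\pi\nu$ in the dual of the Lipschitz functions vanishing on $\partial U$, where ν is a finite sum of point masses with integer weights. The lower limit of the integral divided by ℓ is at least $2\pi|\nu|(U)$. Replacing $a$ by $Ka$ and letting $K\to\infty$ shows that this bound holds for the gradient term alone.

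*Duality for minimal connections* (*S2*). Take equally many positive and negative unit charges in a metric space, with repetitions allowed. The least total length of a pairing equals the maximum of $\sum\zeta(\text{positive})-\sum\zeta(\text{negative})$ over 1-Lipschitz functions ζ.

**Trial states with strings and vortices**

We show that $\limsup\min E/\ell\le F$.

Take an optimal scheme. At an arbitrarily small extra cost, we make its HQV sites distinct and its strings polygonal, with short segments of which no two are parallel. We extend $h$ and $n$ slightly beyond Ω, prolong strings that reach the edge just past it, and keep all vertices off the edge.

For one segment, let $\hat n$ and $\hat h$ be the maxima of $n$ and $|h|$ on it, and let $t$ be the transverse coordinate. The sine-Gordon profile $\Phi=4\arctan\exp(\sqrt{\hat h}\,t/w)$ satisfies

$$\int\Big[\frac{\hat n}2\Phi'^2+\frac{2\hat n\hat h}{w^2}\sin^2\frac\Phi2\Big]dt=\frac{8\hat n\sqrt{\hat h}}{w}. \tag{S3}$$

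We truncate it so that it equals $0$ for $t\le-Kw$ and $2\pi$ for $t\ge Kw$. For a large fixed $K$, this changes (S3) by an arbitrarily small fraction.

Center a square of half-side $Kw$, aligned with the segment, on each endpoint. Use the profile in the strip between the squares, and set $\Phi=0$ modulo $2\pi$ outside the strip and squares. Inside each square, take Φ constant along rays from the center. The resulting angle has opposite unit windings at the two endpoints. We choose its sign so that the windings cancel at the inner vertices of each string, and cancel that of χ at the zeros.

Let Ξ be χ plus the sum of these angles. It has winding $q_j$ at each site $x_j$ and zero winding at all other vertices and zeros in Ω. On the circle of radius $w$ around any such point $y$, write $\Xi=d\arg(x-y)+\Xi_y$, where $d$ is the winding. The remainder $\Xi_y$ is single valued, with derivative $O(1/w)$. We redefine it inside the circle by linear interpolation along radii to its mean value, so that $|\nabla\Xi_y|\le C/w$.

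Put $A=\sum_jq_j\arg(x-x_j)$, summed over the sites. Then $\Xi-A$ lifts to a real Lipschitz function on Ω. With $f=\min(1,\min_j|x-x_j|/a)$, define

$$\psi_+=\sqrt n\,e^{-i(\Xi-A)/2},\qquad \psi_-=\sqrt n\,f\,e^{iA}e^{i(\Xi-A)/2}.$$

Outside the cores $W=0$, and

$$e=\frac n2\big(|\nabla A|^2+|\nabla\Xi|^2\big)+\frac{2n|h|}{w^2}\sin^2\frac{\Xi-\chi}2+O(1).$$

The contributions to $E$ are as follows.

- Each annulus $a<|x-x_j|<w$ gives $2\pi n(x_j)\ln(w/a)+O(1)$.
- The cores, the other disks of radius $w$, the squares and the overlaps of strips give $O(1)$.
- Outside the disks, $|\nabla A|^2$ and $|\nabla\chi|^2$ give $O(\ln(1/w))=o(\ell)$.
- By (S3), the strips give at most $\ell\sum\int\tau\,ds$, up to an arbitrarily small relative error.
- The cross terms between $\nabla\chi$ and the strips give $O(\sqrt{w^{-1}\ln(1/w)})$. This is $o(\ell)$, since strips occur only for finite λ.

Their sum proves the upper bound.

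**Lower bound and positions of the vortices**

Take a sequence of ground states. By (S1), (S2) and the Jacobian estimate, we can pass to a subsequence along which

$$\mathrm{curl}\,j(u_\pm)\to2\pi\nu_\pm,\qquad e/\ell\rightharpoonup M,\qquad |\nabla\psi_\pm|^2/\ell\rightharpoonup M_\pm,$$

where $M$ and $M_\pm$ are measures on $\overline\Omega$. Write $d_\pm(x)=\nu_\pm(\{x\})$ and $\nu=\nu_--\nu_+$. The Jacobian estimate on shrinking disks gives

$$M_\pm(\{x\})\ge c(x)\,|d_\pm(x)|\qquad(x\in\Omega). \tag{S4}$$

To extract the string energy, we first take λ finite. Set $v=u_-\bar u_+e^{-i\chi}$ and $\Phi=\arg v$. Then

$$j(v)=|u_+|^2j(u_-)-|u_-|^2j(u_+)-|u_+u_-|^2\nabla\chi.$$

By (S2), $(1-|u_\pm|^2)\nabla u_\mp\to0$ in $L^1$. The bounded functions $1-|u_\pm|^2$ also tend to zero in $L^3$, and $\nabla\chi\in L^{3/2}$. It follows that $\mathrm{curl}\,j(v)\to2\pi(\nu-\nu_h)$.

We now adapt the Modica-Mortola argument (*S3*) to this current. Let γ be a $2\pi$-periodic function with

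$$1+\gamma'(\Phi)=\frac\pi2\Big|\sin\frac\Phi2\Big|.$$

It exists because the right side has mean one. Let κ be a smooth cutoff that vanishes near $0$ and equals $1$ on $[\frac12,\infty)$. The field

$$T=j(v)+\nabla\big[\kappa(|v|)\gamma(\Phi)\big]$$

has the same curl as $j(v)$, and $|T|\le C(|\nabla u|+|\nabla\chi|)$.

Fix $0<\delta<\frac12$. The set where either $|u_\pm|^2<1-\delta$ has area at most $Ca^2\ell/\delta^2$, so the integral of $|T|$ over it tends to zero. On the complement,

$$T=\frac\pi2\Big|\sin\frac\Phi2\Big|\nabla\Phi+(|v|^2-1)\nabla\Phi,$$

and the last term tends to zero in $L^1$ as above. On the same set,

$$\begin{aligned}n|\nabla u|^2+S&\ge(1-\delta)\Big[\frac n2|\nabla(\Phi+\chi)|^2+\frac{2n|h|}{w^2}\sin^2\frac\Phi2\Big]\\&\ge(1-\delta)\frac{2n\sqrt{|h|}}{w}\Big|\sin\frac\Phi2\Big|\,|\nabla(\Phi+\chi)|.\end{aligned} \tag{S5}$$

The first line also shows that the integral of $|h|\sin^2(\Phi/2)$ over this set is at most $Cw^2\ell\to0$. By boundedness and Hölder's inequality, the integral of $\sqrt{|h|}\,|\sin(\Phi/2)|\,|\nabla\chi|$ tends to zero as well. We may thus drop χ from the last line after dividing by ℓ. Letting $\delta\to0$ gives, for every compact set $Q\subset\overline\Omega$,

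$$\limsup\frac1{2\pi}\int_Q\tau|T|\le M(Q). \tag{S6}$$

Let $P\subset\Omega$ be any finite set containing the supports of $\nu_\pm$. Let ζ be Lipschitz, with $|\nabla\zeta|\le\tau$ and $\zeta=0$ on the edge. If ζ is constant near each point of $P$, testing $\mathrm{curl}\,T$ against ζ and using (S6) gives

$$\int\zeta\,d(\nu_h-\nu)\le M(\overline\Omega\setminus P). \tag{S7}$$

The restriction on ζ can be removed. Indeed, ζ is a uniform limit of functions $g\circ\zeta$, where $g$ is 1-Lipschitz, $g(0)=0$, and $g$ is constant near each of the finitely many values $\zeta(P)$.

Split $\nu_+$ and $\nu_-$ into unit vortices. Apply the duality theorem to $\overline\Omega$ with the metric $D$, collapsing the edge to one point that absorbs any excess charge. The supremum of the left side of (S7) is then the least cost $\mathcal L$ of strings that pair the charges of $\nu_h-\nu_-+\nu_+$ or join them to the edge.

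If $\lambda=\infty$, the derivation of (S7) holds with every finite value of λ in τ. This forces $\nu=\nu_h$, and we put $\mathcal L=0$. In both cases,

$$\lim\frac E\ell=M(\overline\Omega)\ge M(P)+\mathcal L\ge\sum_xc(x)\big(|d_+(x)|+|d_-(x)|\big)+\mathcal L\ge F. \tag{S8}$$

To obtain the last inequality, delete every unit vortex that is not joined to a zero of $h$, together with its string. What remains is a scheme, and every deletion strictly lowers the cost.

Together with the upper bound, (S8) proves (i) and shows that all its inequalities are equalities. No vortex can therefore be deleted, and the unit vortices are exactly those of an optimal scheme. Since $P$ may include any additional point, we also obtain

$$M(\{x\})=c(x)\big(|d_+(x)|+|d_-(x)|\big),\qquad M_\pm(\{x\})=c(x)|d_\pm(x)| \tag{S9}$$

for every $x\in\Omega$. At a site serving one zero, $|d_+|+|d_-|=1$ and $d_--d_+=q_j$.

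**Polarization of the cores**

Let $y_a\to y\in\Omega$. We use the Pohozaev identity on a well-chosen circle, as in (*S4*). The interval $a^{0.9}<r<a^{0.8}$ has logarithmic length $\ell/10$. For either component, say $\psi_+$, averaging therefore gives a radius in this interval for which, on the circle centered at $y_a$,

$$r\oint e\le30M(\{y\})+o(1),\qquad r\oint|\nabla\psi_+|^2\le30M_+(\{y\})+o(1). \tag{S10}$$

On the enclosed disk the identity reads

$$\int\big[2+(x-y_a)\cdot\nabla_x\big](W+S)=r\oint\big(|\partial_s\psi|^2-|\partial_r\psi|^2+W+S\big),$$

where $\nabla_x$ acts only on $n$ and $h$. The term with $\nabla_xS$ is $O(r^3/w^2)$. By (S2), the term with $\nabla_xW$ is $O(r^2\sqrt\ell/a)$. Both tend to zero, so that

$$\int_{|x-y_a|<r}W\le15M(\{y\})+o(1). \tag{S11}$$

If $y$ is not a site, (S9) shows that this integral tends to zero. The bound $|\nabla\psi|\le C/a$ then forces $\rho_\pm(y_a)\to n(y)$. This proves (ii).

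On a small fixed annulus around a site, $j(u_\pm)-\nabla\theta_\pm\to0$ in $L^1$ by (S2). Testing $\mathrm{curl}\,j(u_\pm)$ with a radial cutoff shows that the windings of $\psi_\pm$ on the annulus are eventually $d_\pm$. This gives the winding numbers in (iii). The component that winds must vanish somewhere inside.

It remains to treat the other component. Suppose that it is $\psi_+$, so that $M_+(\{y\})=0$ at the site $y$, and suppose that $\psi_+(y_a)\to0$ for some $y_a\to y$.

By (S10), the oscillation of $\psi_+$ on the chosen circle tends to zero, and the mean of $(\rho_+-n)^2$ there is $O(a^2/r^2)$. After a constant phase rotation, $\psi_+$ is thus uniformly close to $\sqrt{n(y)}$ on the circle. For $\alpha=\pm\pi/4$, the function $X_\alpha=\mathrm{Re}(e^{-i\alpha}\psi_+)$ is positive there.

Replace $X_\alpha$ by $|X_\alpha|$ inside the disk, keeping $\mathrm{Im}(e^{-i\alpha}\psi_+)$ and $\psi_-$. This leaves the gradient energy and $W$ unchanged, and alters $\int S$ by $O(r^2/w^2)=o(1)$. The modified state is therefore within $o(1)$ of the minimum energy.

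Now magnify by $1/a$ around $y_a$. By elliptic estimates, ψ converges in $C^1_{\rm loc}$ along a subsequence, so the modified state converges in $H^1_{\rm loc}$. No compactly supported perturbation can lower the energy of the modified limit, since the same perturbation would give a state below $\min E$. This limit hence solves the field equations with $n=n(y)$ and $S=0$.

The limit of $|X_\alpha|$ is then a nonnegative solution of $\Delta X=VX$, with $V$ real and bounded. It vanishes at the origin, so it vanishes identically by the strong maximum principle. As this holds for both values of α, the limit of $\psi_+$ is zero in the whole plane. Because $r/a\to\infty$, this contradicts (S11), and (iii) follows. The corresponding property of entire minimizers without splitting was established in (*14*).

**Phase winding numbers**

Let $n=1$. For any choice $m=(m_j)$, let $\Theta_m$ be the multivalued phase with

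$$V_m=\nabla\Theta_m=-\nabla^\perp\sum_jm_jG(\cdot,x_j),\qquad \nabla^\perp=(-\partial_2,\partial_1).$$

It winds $m_j$ times around $x_j$ and carries no flux through the edge. From now on, $m$ denotes the windings of the ground states.

Minimality under $\psi\to e^{i\varphi}\psi$ makes the total current $J=j(\psi_+)+j(\psi_-)$ orthogonal to all gradients. Its curl converges to $4\pi\sum_jm_j\delta_{x_j}$. Every smooth field on $\overline\Omega$ has the form $\nabla f+\nabla^\perp g$ with $g=0$ on the edge. Hence $J\to2V_m$ when tested against such fields.

This convergence is strong on small fixed annuli around the sites. There $\rho_\pm\to1$ uniformly, and the field equations give $\mathrm{div}(\rho_\pm\nabla\theta_\pm)=O(w^{-2})$. Meyers' estimate (*S5*) bounds the local $L^p$ norm of the gradient of such a solution, for some fixed $p>2$, by its $L^2$ norm and the size of the source. Thus

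$$\|\nabla\theta_\pm\|_p\le C(\sqrt\ell+w^{-2})=a^{-o(1)}.$$

By (S2) and boundedness, every finite $L^q$ norm of $\rho_\pm-1$ is bounded by a positive power of $a$. With $A=\theta_++\theta_-$, Hölder's inequality gives $\|J-\nabla A\|_2\to0$.

Since $\mathrm{div}\,J=0$, the single-valued function $A-2\Theta_m$ is the sum of a harmonic function and a term tending to zero in $H^1$. The gradient of the harmonic part tends to zero as a distribution, and hence locally uniformly. On a slightly smaller annulus we conclude that

$$\nabla A\to2V_m,\qquad J\to2V_m\qquad\text{in }L^2. \tag{S12}$$

Let $m'$ be obtained from $m$ by reversing the signs at some of the sites. Around each of these sites, divide the middle part of the annulus into about $\ell^2$ rings of equal width. One ring has energy $O(1/\ell)$. In that ring, interpolate both moduli to the value $1$ on the middle circle $\Gamma_j$, keeping the phases. The cost is

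$$O\big(\ell^{-1}+(\ell^4+w^{-2})a^2\ell\big)=o(1),$$

and (S12) is preserved. The time-reversed state $\mathcal T\psi=(\bar\psi_-,\bar\psi_+)$ has the same energy density as ψ and the opposite current. On $\Gamma_j$ it now equals $e^{-iA}\psi$.

Define a competitor equal to $e^{i\varphi_{\rm out}}\psi$ outside these circles and to $e^{i\varphi_{\rm in}}\mathcal T\psi$ inside them, where

$$\varphi_{\rm out}=\Theta_{m'}-\Theta_m,\qquad \varphi_{\rm in}=\Theta_{m'}+\Theta_m+\text{const}+\zeta.$$

Here ζ is $A-2\Theta_m-\text{const}$, multiplied by a fixed cutoff that is supported in the annulus and equals $1$ on its middle part. The two definitions agree on $\Gamma_j$. The factor $e^{i\varphi_{\rm out}}$ is single valued and smooth outside the circles, and $\Theta_{m'}+\Theta_m$ is smooth inside them. By (S12), the constant can be chosen so that $\zeta\to0$ in $H^1$.

The change of energy is

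$$\int_{\rm out}\big(2J\cdot\nabla\varphi_{\rm out}+\rho|\nabla\varphi_{\rm out}|^2\big)+\int_{\rm in}\big(-2J\cdot\nabla\varphi_{\rm in}+\rho|\nabla\varphi_{\rm in}|^2\big)+o(1).$$

We use $\rho\to2$, together with the strong convergence of $J$ on the annuli and its weak convergence elsewhere. Both integrands then reduce to $2(V_{m'}-V_m)\cdot(V_{m'}+V_m)$. Since $\int\nabla G(\cdot,x_i)\cdot\nabla G(\cdot,x_j)=2\pi G(x_i,x_j)$ for $i\ne j$, the change of energy converges to

$$4\pi\,[H(m')-H(m)].$$

Minimality makes this limit nonnegative for every $m'$, which proves (iv).

**Energy barrier**

Here ψ is any state of finite energy. The moduli of its lower and upper polarization amplitudes are

$$p=|\psi_-+e^{i\chi}\psi_+|/\sqrt2,\qquad s=|\psi_--e^{i\chi}\psi_+|/\sqrt2.$$

They satisfy $\rho=p^2+s^2$, $S=|h|s^2/w^2$ and $p^2-s^2=2\,\mathrm{Re}(e^{-i\chi}\psi_-\bar\psi_+)$.

If $p>s$ all along a circle around $z_j$, neither circular component vanishes there, and $2\eta-\chi$ stays within $\pi/2$ of a multiple of $2\pi$. Then $k=q_j/2$, and $m=d_++k$ is half-integer. It suffices to bound from below the energy of a circle on which $p\le s$ somewhere.

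Let $U$ be the distance in $\mathbb C^2$ from ψ to the set of local minima $\sqrt n\,e^{i\alpha}(e^{-i\chi/2},e^{i\chi/2})$, with α real. Explicitly,

$$U^2=(p-\sqrt{2n})^2+s^2,$$

so $p\le s$ implies $U^2\ge n$. The triangle inequality in the $(p,s)$ plane, through the point $(\sqrt\rho,0)$, gives

$$U\le\frac{|\rho-2n|}{\sqrt{2n}}+\sqrt2\,s.$$

Since $W\ge(1+b)(\rho-2n)^2/4a^2$, the Cauchy-Schwarz inequality yields $U^2\le\xi_r^2(W+S)$ on the circle.

The set of minima moves along the circle with squared speed $n'^2/2n+n\chi'^2/2$. Hence $|U'|$ is at most $|\psi'|$ plus this speed. Write $e_r=\oint e$, and let $e_{\rm kin}$ and $e_{\rm pot}$ be its gradient and potential parts. Going from the minimum of $U^2$ to its maximum along both arcs, we find

$$\begin{aligned}n_r\le\max U^2&\le\frac1{2\pi r}\oint U^2+\oint U|U'|\\&\le\frac{\xi_r^2e_r}{2\pi r}+\xi_r\sqrt{e_{\rm pot}}\big(\sqrt{e_{\rm kin}}+\sqrt{K_r}\big)\\&\le\frac12\Big(\xi_r+\frac{\xi_r^2}{\pi r}\Big)\big(\sqrt{e_r}+\sqrt{K_r}\big)^2.\end{aligned}$$

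Thus $e_r$ is at least the integrand of Eq. (7). If almost every circle had a point with $p\le s$, integration over $r$ would give $E\ge B_j$. This proves (v).

For $R/2<r<R$ we have $\xi_r\le C\max(a,w)$ and $K_r\le C$. Therefore $B_j\ge1/(C\max(a,w))$ when $a$ and $w$ are small. Comparison with (S1) gives the criterion stated in the main text.

**Supplementary references**

S1. R. L. Jerrard, H. M. Soner, *Calc. Var. Partial Differ. Equ.* **14**, 151 (2002).

S2. H. Brezis, J.-M. Coron, E. H. Lieb, *Commun. Math. Phys.* **107**, 649 (1986).

S3. L. Modica, *Arch. Ration. Mech. Anal.* **98**, 123 (1987).

S4. F. Bethuel, H. Brezis, F. Hélein, *Ginzburg-Landau Vortices* (Birkhäuser, Boston, 1994); M. Struwe, *Differ. Integral Equ.* **7**, 1613 (1994).

S5. N. G. Meyers, *Ann. Scuola Norm. Sup. Pisa* **17**, 189 (1963).
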